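\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Dev}{\operatorname{Dev}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\He}{H^{\mathrm e}}
\newcommand{\Pbar}{\overline\Phi}
\newcommand{\T}{\mathsf T}

\title{\bfseries A finite-sample Wilks theorem for AUC\\ from continuous and binned data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Likelihood ratio intervals for the area under the receiver operating characteristic curve (AUC) are justified by a large-sample approximation. We show that editing one observation in each group turns this approximation into an inequality. Replace the most favorable case and control by worst-case points. The one-sided root of the two-sample empirical likelihood ratio then exceeds any $z\ge1.64$ with probability at most $1-\Phi(z)$. This holds for all sample sizes, all score distributions, and every nonnegative monotone kernel, bounded or not. The usual chi-squared cutoff therefore gives guaranteed 95\% coverage. The AUC interval extends beyond the Wald interval by at most a constant divided by the smaller sample size, and the test attains the optimal error exponent. The same cutoff covers partially identified AUCs and critical budgets from any number of bins. A chi-bar-squared bound holds for kernels without monotonicity.
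\end{abstract}

\section{Introduction}

In a simulated study with 120 controls and 2,400 cases, \citet{XuTan} tested whether binned scores support an AUC above one half. An asymptotic Wald test had power $31.40\%$. Their certified finite-sample test had power $1.54\%$, and a paired Kullback--Leibler (KL) test never rejected. In another design, however, the Wald test rejected a true null in $11.28\%$ of repetitions at nominal level $2.5\%$. Can one keep the normal critical value, adapt to the variances of both groups, and still guarantee the level?

Classical finite-sample bounds for AUC use distribution-function bands \citep{BM} or a matching of the two samples \citep{Hoeffding}. Empirical Bernstein bounds adapt to the variance, but their multiplier exceeds the normal quantile \citep{MP}. Wald and empirical likelihood intervals use the normal quantile and have asymptotic guarantees \citep{DeLong,Owen,QinZhou,JYZ}.

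More is known for a single mean. \citet{ZS} bound binomial tails by normal tails at the likelihood root of an adjacent count. \citet{RW} and \citet{AM} give valid, asymptotically efficient intervals for bounded means. \citet{VT} prove that Gaffke's test is valid, and \citet{Ming} establish its efficiency. The closest work is that of \citet{ZD}, who prove validity through leave-one-out inequalities and extend the exact binomial test to nonnegative variables. These results reach AUC through disjoint pairs or blocks of observations. That requires a choice of split and discards the comparisons across blocks. Using every comparison is harder, because the comparisons are dependent and the null hypothesis is not convex in the two distributions.

We prove a finite-sample Wilks theorem for the full two-sample likelihood ratio. After one observation per group is edited, the normal tail is an upper bound at every one-sided level up to $0.05$. There is no tuning parameter, remainder allowance, or variance condition. The resulting procedure matches the Wald interval to first order and is optimal for large deviations.

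Our proof follows \citet{ZD} in taking the minimum of two polynomial integrals as a certificate. For two samples their product polynomial becomes a permanent. We control it with the monotone column permanent theorem \citep{BHVW}, the van der Waerden bound \citep{Egorychev,Falikman,Gurvits}, and inequalities for the removal of a case--control pair.

Sections 2 and 3 define the statistic and state its guarantees. Section 4 treats binned data, and Section 5 discusses limitations. The appendices contain the proofs.

\section{Model and Edited Likelihood}

\subsection{Kernels and the target parameter}

\begin{description}
\item[(M1)] \emph{Sampling.} The samples $X_1,\ldots,X_{n_0}\sim P_0$ and $Y_1,\ldots,Y_{n_1}\sim P_1$ are real-valued, iid within groups, and independent of each other. Put $k=\min(n_0,n_1)$ and $m=\max(n_0,n_1)$.
\item[(M2)] \emph{Target.} The kernel $h$ is measurable and nonnegative, and $\theta=\E h(X_1,Y_1)$ is finite.
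\item[(M3)] \emph{Monotonicity.} The value $h(x,y)$ is nonincreasing in $x$ and nondecreasing in $y$.
\end{description}

The AUC has $h(x,y)=\ind\{x<y\}+\frac12\ind\{x=y\}$. Other examples are the probability of winning by a fixed margin and the unbounded kernel $(y-x)_+$. Atoms are allowed.

Call a nonnegative matrix \emph{monotone} if its entries are nonincreasing along every row and column. Arrange the kernel values in a monotone $k\times m$ matrix $H$ by sorting each sample from most to least favorable, with the smaller sample indexing the rows. Write $W^{ij}$ for a matrix $W$ without row $i$ and column $j$. Write $V^\circ$ for a matrix $V$ with a zero row and a zero column appended. Inequalities between matrices are entrywise.

\subsection{The edited likelihood ratio}

The \emph{edited matrix} is $\He=(H^{11})^\circ$. For AUC, the edit moves the lowest control to $+\infty$ and the highest case to $-\infty$. Pseudo-observations also appear in adjusted empirical likelihood \citep{CVA} and in the imprecise Dirichlet test of \citet{Benavoli}, without the deletion used here.

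For probability vectors $p$ and $q$ of lengths $k$ and $m$, put
\[
 \Dev(p,q)=-2\sum_{i=1}^k\log(kp_i)-2\sum_{j=1}^m\log(mq_j).
\]
The one-sided likelihood root and the lower confidence limit are
\[
 R(\tau)=\inf\bigl\{\Dev(p,q)^{1/2}:p^\T\He q\le\tau\bigr\},\qquad
 \underline\theta_z=\min\bigl\{p^\T\He q:\Dev(p,q)\le z^2\bigr\}.
\]
Apart from the edit, these are the ordinary empirical likelihood quantities.

For an $a\times b$ matrix $W$ with $a\le b$, let $\pi$ be a uniformly random injection of the rows into the columns, and define
\[
 Q_W(t)=\E_\pi\prod_{i=1}^a\bigl\{1+t(W_{i\pi(i)}-1)\bigr\},\qquad
 S(W)=Q_W'(0)=\frac1b\sum_{i,j}(W_{ij}-1).
\]

\begin{lemma}\label{lem:dual}
For $\tau>0$ and $W=\He/\tau$,
\[
 \frac{R(\tau)^2}{2}
 =\max_{0\le t\le1-1/k}\ \inf_q\Bigl[\sum_i\log\bigl\{1+t((Wq)_i-1)\bigr\}-\sum_j\log(mq_j)\Bigr]
 \le\max_{0\le t\le1}\log Q_W(t).
\]
\end{lemma}

With $q_j\propto e^{\beta_j}$, the bracket is convex in $\beta$ and concave in $t$. Thus $R(\tau)$ can be computed by convex optimization, although its constraint is bilinear. The polynomial $Q_W$ is needed only in the proofs. The proof of Lemma~\ref{lem:dual} in Appendix~\ref{app:main} obtains the inequality from the van der Waerden bound.

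\section{Finite-Sample Inference}

\subsection{Normal calibration}

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and put $\Pbar=1-\Phi$.

\begin{theorem}\label{thm:main}
Under \textup{(M1)--(M3)}, for all $n_0,n_1\ge1$ and every $z\ge1.64$,
\[
 \Prob\{\underline\theta_z>\theta\}\le\Prob\{R(\theta)\ge z\}\le\Pbar(z).
\]
\end{theorem}

Since $R$ is nonincreasing, rejecting $H_0:\theta\le\tau$ when $R(\tau)\ge z$ has level at most $\Pbar(z)$. If $h\le1$, the kernel $1-h$ satisfies (M3) after the score order is reversed. Let $\overline\theta_z$ be one minus its lower limit. For $\alpha\le0.10$ and $z=\Phi^{-1}(1-\alpha/2)$, the interval $[\underline\theta_z,\overline\theta_z]$ has coverage at least $1-\alpha$.

To see the argument, scale the kernel so that $\theta=1$. Each entry of the unsorted kernel matrix is independent of the entries outside its row and column. Hence $\sum_{i,j}(H_{ij}-1)\lambda(H^{ij})$ has mean zero for any integrable $\lambda$. We construct $\lambda\ge0$ such that every monotone matrix satisfies
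\begin{equation}\label{eq:cert}
 \frac1m\sum_{i,j}(H_{ij}-1)\lambda(H^{ij})\ge\ind\{R(1)\ge z\}-\Pbar(z).
\end{equation}
The proof of Theorem~\ref{thm:main} in Appendix~\ref{app:main} builds $\lambda$ from integrals of $Q$ on the two sides of zero.

\begin{remark}
Both parts of the edit are needed. Suppose each control lies below all cases with probability $\theta$ and above them otherwise. With deletion alone, the likelihood root is infinite under complete separation, whose probability tends to one as $\theta\uparrow1$. With the zero row and column alone, let $n_1\gg n_0\to\infty$ and $n_0\theta=0.056$. A single low control then gives a root above $1.96$, and the rejection probability tends to $1-e^{-0.056}>0.054$.
\end{remark}

\subsection{Width and error exponent}

For a $k\times m$ matrix $W$ with mean $\bar W$, row means $\bar W_{i\cdot}$, and column means $\bar W_{\cdot j}$, put
\[
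 \hat\sigma(W)^2=\frac1{k^2}\sum_i(\bar W_{i\cdot}-\bar W)^2+\frac1{m^2}\sum_j(\bar W_{\cdot j}-\bar W)^2 .
\]
For AUC, $\bar H$ is the Mann--Whitney estimate, and $\hat\sigma(H)$ is the standard error of \citet{DeLong} without degrees-of-freedom corrections.

\begin{theorem}\label{thm:eff}
Assume \textup{(M1)--(M3)}.
\begin{enumerate}
\item If $h\le1$, then on every sample and for every $z>0$,
\[
 \underline\theta_z\ge\bar H-z\hat\sigma(H)-\frac{2+2z+z^2}{k},\qquad
 \overline\theta_z\le\bar H+z\hat\sigma(H)+\frac{2+2z+z^2}{k}.
\]
\item Let $h(x,y)=\ind\{x<y\}$, let $P_0,P_1$ be atomless, and let $0<\tau<\theta$. Suppose $n=n_0+n_1\to\infty$ and $n_0/n\to\nu\in(0,1)$. Put
\[
 I=\inf\bigl\{\nu\,\KL(P_0\Vert P_0')+(1-\nu)\,\KL(P_1\Vert P_1')\bigr\},
\]
where the infimum is over atomless pairs with AUC at most $\tau$. Then $R(\tau)^2/(2n)\to I$ in probability. Every $p$-value $p_n$ that is valid for this null satisfies $-n^{-1}\log p_n\le I+o_{\Prob}(1)$.
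\end{enumerate}
\end{theorem}

Part~1 holds for every ratio of sample sizes. When the standard error has order $k^{-1/2}$, the guarantee costs a vanishing fraction of the Wald width. In part~2, the $p$-value equal to $\Pbar(R(\tau))$ for $R(\tau)\ge1.64$, and to one otherwise, attains the optimal exponent $I$. The proof is in Appendix~\ref{app:main}.

\subsection{Kernels without monotonicity}

Let $h\ge0$ now be any measurable function of one observation from each of $d$ independent iid samples, with finite mean $\theta$. The sample spaces are arbitrary. Choose one index in each sample, and set the kernel to zero on every tuple containing a chosen index. Let $R_d(\tau)^2$ be the infimum of the total deviance over these choices and over the $d$ weight vectors, subject to a weighted kernel mean of at most $\tau$.

\begin{theorem}\label{thm:general}
For independent standard normal $Z_1,\ldots,Z_d$, all sample sizes, and every $z>0$,
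\[
 \Prob\{R_d(\theta)\ge z\}\le\Prob\Bigl\{\sum_{g=1}^d\max(Z_g,0)^2\ge z^2\Bigr\}.
\]
\end{theorem}

For $d=2$ the bound is $\Pbar(z)+e^{-z^2/2}/4$, so $z=2.36$ gives level $0.025$. This covers the difference of two AUCs measured on the same patients, after adding one to the kernel. It also covers iid clusters of controls and of cases with arbitrary dependence inside each cluster. The case $d=3$ covers the volume under the ROC surface. The proof in Appendix~\ref{app:main} reweights one sample at a time.

\section{Binned Data and Sensitivity Analysis}

Suppose atomless scores are observed only through $J$ ordered bins, with bin probabilities $\boldsymbol p$ and $\boldsymbol q$. If $v_j$ is the win probability within bin $j$, the AUC is
\[
 T(\boldsymbol p,\boldsymbol q;\boldsymbol v)=\sum_{i,j=1}^Jp_iq_jK_{\boldsymbol v}(i,j),\qquad
 K_{\boldsymbol v}(i,j)=\ind\{i<j\}+v_i\ind\{i=j\}.
\]
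\citet[Theorem~1]{XuTan} show that a budget $r$ on the within-bin Brier information $\rho$ confines $\boldsymbol v$ to a known compact set $V_r\subseteq[0,1]^J$, which increases with $r$. The sharp identified set is $[L(r),U(r)]=T(\boldsymbol p,\boldsymbol q;V_r)$. The critical budget $r^*(\tau)=\inf\{r:L(r)\le\tau\}$ is attained whenever it is finite.

The edit uses only the counts. Move one control from the lowest occupied control bin to a new bin $J+1$. Move one case from the highest occupied case bin to a new bin $0$. The new bins contribute nothing to $T$. Let $\mathcal C_z$ contain the pairs of probability vectors whose total multinomial deviance from the edited counts is at most $z^2$, and put
\[
 \underline L(r)=\min_{(\boldsymbol p',\boldsymbol q')\in\mathcal C_z}\ \min_{\boldsymbol v\in V_r}T(\boldsymbol p',\boldsymbol q';\boldsymbol v).
\]
Define $\overline U(r)$ symmetrically from $1-K_{\boldsymbol v}$. Let $H_{\boldsymbol v}$ be the sample matrix of the kernel $K_{\boldsymbol v}$, and let $\hat L(r)=\min_{\boldsymbol v\in V_r}\bar H_{\boldsymbol v}$ be the sample lower endpoint.

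\begin{corollary}\label{cor:bins}
Let $\alpha\le0.10$ and $z=\Phi^{-1}(1-\alpha/2)$. Parts 1--3 hold for every $J$ and all sample sizes.
\begin{enumerate}
\item For each prespecified $r$, $\Prob\{[L(r),U(r)]\subseteq[\underline L(r),\overline U(r)]\}\ge1-\alpha$.
\item With probability at least $1-\alpha$, the true AUC lies in $[\underline L(r),\overline U(r)]$ for all $r\ge\rho$.
\item For each prespecified $\tau$, $\Prob[\inf\{r:\underline L(r)\le\tau\}\le r^*(\tau)]\ge1-\alpha/2$.
\item Fix $J,\boldsymbol p,\boldsymbol q,r$, and let $\boldsymbol v^*$ attain $L(r)$. As $k\to\infty$ with any ratio of sample sizes,
\[
 \underline L(r)\ge\hat L(r)-z\hat\sigma(H_{\boldsymbol v^*})-o_{\Prob}(k^{-1/2}).
\]
\end{enumerate}
\end{corollary}

The region $\mathcal C_z$ has $2J$ free parameters, yet its cutoff has one degree of freedom. Part~4 says that the guaranteed limit loses nothing at first order against the endpoint Wald limit. The proof in Appendix~\ref{app:main} combines Theorem~\ref{thm:main} with the fixed-witness argument of \citet{XuTan}.

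\section{Discussion}

A finite-sample guarantee for AUC need not come from a larger critical value. It is enough to edit one observation per group and keep the usual likelihood ratio cutoff. The proof of Theorem~\ref{thm:main} uses only independence and the inequalities $\E h(X_i,Y_j)\le\theta$. It therefore also applies to nonidentical observations when every pair satisfies the null.

Some limitations remain. The threshold $1.64$ comes from the constants in the proof, and we have not established Theorem~\ref{thm:main} for smaller $z$. Theorem~\ref{thm:general} does not attain the Wald width, and it does not cover centres that contribute both cases and controls. Computing $\underline L(r)$ requires a global minimum over $V_r$, and a local minimum does not carry the guarantee. Finally, we report no simulations, so the power in particular small designs remains to be measured.

\appendix
\counterwithin{equation}{section}
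\counterwithin{lemma}{section}

\section{Proofs of the main results}\label{app:main}

For a monotone $(k-1)\times(m-1)$ matrix $V$, put $A(V)=\int_0^1Q_V(t)\,dt$. This quantity is positive and nondecreasing in $V$. Let $\mathcal S$ be the set of monotone $k\times m$ matrices $W$ with $S(W)\ge1$. The auxiliary lemmas in Appendices~\ref{app:roots}--\ref{app:pairs} do not depend on the proofs in this appendix.

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Fix $q$ and put $d_i=(Wq)_i-1$, so that $d_k=-1$. If $\sum_ip_id_i\le0$ and $0\le t<1$, then $\log x\le x-1$ gives
\[
 \sum_i\log(1+td_i)\le-\sum_i\log(kp_i).
\]
Equality is attainable. If $\sum_id_i\le0$, take $t=0$ and uniform $p$. Otherwise the left side has a maximizer $t\in(0,1)$. The weights $p_i=1/\{k(1+td_i)\}$ then sum to one and satisfy $\sum_ip_id_i=0$, and $p_k\le1$ forces $t\le1-1/k$. Hence $R(\tau)^2/2$ is the infimum over $q$ of the maximum over $t\in[0,1-1/k]$ of the bracket in the lemma.

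Let $M$ be the positive $m\times m$ matrix whose first $k$ rows have entries $1+t(W_{ij}-1)$ and whose other entries are one. For $x_j=e^{\beta_j}$ and $q=x/\sum_jx_j$, the bracket equals
\[
 \sum_{i=1}^m\log(Mx)_i-\sum_j\beta_j-m\log m .
\]
This is convex in $\beta$ and concave in $t$, so Sion's minimax theorem gives the equality. The van der Waerden bound, in the capacity form of \citet{Gurvits}, states that every nonnegative $m\times m$ matrix satisfies
\[
 \per M\ge\frac{m!}{m^m}\inf_{x>0}\frac{\prod_i(Mx)_i}{\prod_jx_j}.
\]
Since $\per M=m!\,Q_W(t)$, the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality follows from the definitions. If $k=1$ or $\theta=0$, then $\He=0$ almost surely and $R(\theta)=0$. Otherwise scale $h$ so that $\theta=1$, and put $\alpha=\Pbar(z)$.

\emph{The certificate.} For monotone $V$ with $V^\circ\in\mathcal S$, define
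\begin{equation}\label{eq:B}
 B(V)=\begin{cases}
 1/S(V^\circ),&m\le26,\\[3pt]
 \displaystyle\int_0^\infty\frac{G_{V^\circ}(s)}{1+s}\,ds+\frac{2e}{m\,S(V^\circ)},&m\ge27.
 \end{cases}
\end{equation}
Here $G_W(s)$ equals $Q_W(-s)$ until this function first falls to $e/m$, and equals zero from that point on. By Lemma~\ref{lem:G}, $B$ is nonincreasing in $V$. Put
\[
 \chi(V)=\begin{cases}\min\{\alpha,(1-\alpha)B(V)/A(V)\},&V^\circ\in\mathcal S,\\ \alpha,&V^\circ\notin\mathcal S,\end{cases}
 \qquad\lambda(V)=A(V)\chi(V).
\]
Then $\chi$ is nonincreasing in $V$. The matrices $H^{ij}$ are nondecreasing in $i$ and $j$, so $\chi(H^{ij})$ is nonincreasing in both indices. Lemma~\ref{lem:swap} shows that the left side of \eqref{eq:cert} is always at least $-\alpha$.

\emph{The rejection region.} Suppose $R(1)\ge z$. Put $V=H^{11}$, $S=S(V^\circ)$, and $\zeta=\{2\max_{[0,1]}\log Q_{V^\circ}\}^{1/2}$. Lemma~\ref{lem:dual} gives $\zeta\ge z$. The factorization in Lemma~\ref{lem:roots} gives $\log Q_{V^\circ}(t)\le tS$ on $[0,1]$. Hence $S\ge z^2/2>1$ and $V^\circ\in\mathcal S$.

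The function $\mu(x)=x\Pbar(x)/\phi(x)=\int_0^\infty e^{-u-u^2/(2x^2)}du$ is increasing, and $1/\mu(1.64)<1.256$. Lemmas~\ref{lem:normal} and~\ref{lem:gain} therefore give
\[
 B(V)\le\frac{\zeta\Pbar(\zeta)}{S\phi(\zeta)}(1+\delta_m),\qquad
 A(V)\ge\frac{\zeta\Phi(\zeta)}{S\phi(\zeta)}\Bigl(1+\min\Bigl\{\frac{1.33}{\sqrt m},\frac12\Bigr\}\Bigr),
\]
where $\delta_m=0.256$ for $m\le26$ and $\delta_m=6.83/m$ for $m\ge27$. We used $1.256\cdot2e<6.83$ and $1.64\sqrt{2/3}>1.33$. Since $1.33/\sqrt{26}>0.26$ and $1.33\sqrt{27}>6.9$, the minimum exceeds $\delta_m$ in both cases. Thus
\[
 B(V)/A(V)\le\Pbar(\zeta)/\Phi(\zeta)\le\alpha/(1-\alpha).
\]
By monotonicity, $\lambda(H^{ij})=(1-\alpha)B(H^{ij})$ for all $i,j$. Lemma~\ref{lem:left} now shows that the left side of \eqref{eq:cert} is at least $1-\alpha$. This proves \eqref{eq:cert}.

\emph{Expectations.} Index the sum in \eqref{eq:cert} by the unsorted pairs. Each term is $h(X_i,Y_j)-1$ times a function of the other observations. That function is integrable, because $0\le\lambda\le A$ and $Q$ has expectation one at each $t$. The sum therefore has mean zero, and $\Prob\{R(1)\ge z\}\le\alpha$.
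\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
For part~1, let $W$ be $H$ with its first row and column set to zero. It is a rearrangement of $\He$. Suppose $\Dev(p,q)\le z^2$. For each of the numbers $w=kp_i$ and $w=mq_j$, put $a=\operatorname{sign}(w-1)\{2(w-1-\log w)\}^{1/2}$. Then $\sum a^2\le z^2$. Also $\log w\le a\le w-1$, so $0\le w-1-a\le a^2/2$.

Let $\delta p$ and $\delta q$ be the differences from the uniform vectors. They sum to zero, so
\[
 p^\T Wq=\bar W+\sum_i\delta p_i(\bar W_{i\cdot}-\bar W)+\sum_j\delta q_j(\bar W_{\cdot j}-\bar W)+\sum_{i,j}\delta p_i\,\delta q_j\bigl(W_{ij}-\tfrac12\bigr).
\]
By Cauchy--Schwarz, the two linear terms total at least $-z\hat\sigma(W)-z^2/(2k)$. Pinsker's inequality gives $k\|\delta p\|_1^2+m\|\delta q\|_1^2\le z^2$, so the last term is at least $-z^2/(4k)$. Finally, $\bar W\ge\bar H-2/k$, the function $\hat\sigma$ is a seminorm, and
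\[
 \hat\sigma(H-W)^2\le\frac{1+k/m^2}{k^2}+\frac{1+m/k^2}{m^2}\le\frac4{k^2}.
\]
This proves the lower bound. Applying it to $1-h$ proves the upper bound.

For part~2, we first bound any valid $p$-value by the argument of \citet{Rag}. Fix $\eta>0$ and a null pair whose divergence is below $I+\eta$. Let $\Lambda_n$ be the likelihood ratio of the truth to this pair. Then
\[
 \Prob\{p_n\le e^{-n(I+2\eta)}\}\le\Prob\{\Lambda_n>e^{n(I+\eta)}\}+e^{-n\eta}\to0.
\]
With Theorem~\ref{thm:main}, this also gives $R(\tau)^2/(2n)\le I+o_{\Prob}(1)$.

For the reverse inequality, view the optimal weights as measures on the compact line $[-\infty,\infty]$. Almost surely, the edited empirical measures converge weakly to $P_0$ and $P_1$. Pass to a subsequence on which $R(\tau)^2/(2n)$ tends to its lower limit and the optimal measures converge to some $P_0',P_1'$. The set $\{x<y\}$ is open, so $(P_0'\otimes P_1')(x<y)\le\tau$. Joint lower semicontinuity of KL divergence gives
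\[
 \liminf R(\tau)^2/(2n)\ge\nu\,\KL(P_0\Vert P_0')+(1-\nu)\,\KL(P_1\Vert P_1').
\]
Keep the part of each $P_g'$ that is absolutely continuous with respect to $P_g$, and multiply it by $1-\eta$. Spread the remaining control mass uniformly on $(c,c+1)$ and the remaining case mass on $(-c-1,-c)$. For large $c$ this is an atomless null pair, and its divergence is larger by at most $-\log(1-\eta)$. Letting $\eta\downarrow0$ shows that the lower limit is at least $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
First let $d=1$ and $\theta=1$. Let $x_j$ be the largest observed kernel value, and put $P(t)=\prod_{i\ne j}\{1+t(x_i-1)\}$. \citet[Section~4]{ZD} prove that
\[
 \int_{-1/(x_j-1)}^0P(t)\,dt\Big/\int_{-1/(x_j-1)}^1P(t)\,dt,
\]
taken to be one when $x_j\le1$, is a valid $p$-value for iid nonnegative variables with mean at most one. Let $\zeta$ be the likelihood root after $x_j$ is replaced by zero. The first paragraph of the proof of Lemma~\ref{lem:dual} gives $\zeta^2=2\max_{[0,1]}\log\{(1-t)P(t)\}$. When $\zeta>0$, Lemma~\ref{lem:normal} applied to $(1-t)P(t)$ shows that this $p$-value is at most $\Pbar(\zeta)$. Hence $\zeta$ is stochastically smaller than $\max(Z_1,0)$.

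For general $d$, process the samples in order, starting from $\theta_0=\theta$. At stage $g$, let $f_g(x)$ be the average of $h$ with its $g$th argument fixed at $x$. Earlier arguments are averaged over their edited, weighted samples, and later arguments over their true laws. Given the earlier samples, $f_g$ is a fixed nonnegative function with mean $\theta_{g-1}$. Edit the observation of sample $g$ with the largest value of $f_g$. Choose the weights of least deviance $\zeta_g^2$ for which the weighted mean $\theta_g$ is at most $\theta_{g-1}$. If $\theta_{g-1}=0$, uniform weights suffice.

By the first paragraph, $\zeta_g$ is conditionally stochastically smaller than $\max(Z_g,0)$. Since $\theta_d\le\theta$, we have $R_d(\theta)^2\le\sum_g\zeta_g^2$. Successive conditioning finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bins}]
Each kernel $K_{\boldsymbol v}$ satisfies (M2) and (M3). Write $\underline\theta_z(\boldsymbol v)$ for its lower limit. For given bin totals, equal weights within bins minimize the deviance. Moving mass from an empty bin to the added bin increases neither the multinomial deviance nor $T$. Hence $\underline L(r)=\min_{\boldsymbol v\in V_r}\underline\theta_z(\boldsymbol v)$.

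Apply Theorem~\ref{thm:main} to the population minimizer and maximizer for part~1, to the true win vector for part~2, and to the population minimizer at $r^*(\tau)$ for part~3. Part~3 is trivial if $r^*(\tau)=\infty$.

For part~4, let $\hat{\boldsymbol v}$ minimize $\bar H_{\boldsymbol v}-z\hat\sigma(H_{\boldsymbol v})$ over $V_r$. Theorem~\ref{thm:eff} gives $\underline L(r)\ge\hat L(r)-z\hat\sigma(H_{\hat{\boldsymbol v}})-O(1/k)$. The objective converges uniformly to $T(\boldsymbol p,\boldsymbol q;\boldsymbol v)$, whose minimizer is unique on the bins with $p_jq_j>0$ \citep[Theorem~2]{XuTan}. Thus $\hat v_j\to v_j^*$ on those bins, and almost surely the other coordinates do not affect $H_{\boldsymbol v}$. The bound $\hat\sigma(W)\le(2/k)^{1/2}\max_{i,j}|W_{ij}|$, applied to $H_{\hat{\boldsymbol v}}-H_{\boldsymbol v^*}$, completes the proof.
\end{proof}

\section{Roots of the permanent polynomial}\label{app:roots}

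Let $W$ be $a\times b$ with $a\le b$. Conditioning on $\pi(i)$ gives
\begin{equation}\label{eq:deriv}
 Q_W'(t)=\frac1b\sum_{i,j}(W_{ij}-1)Q_{W^{ij}}(t),\qquad
 \frac{\partial Q_W(t)}{\partial W_{ij}}=\frac tb\,Q_{W^{ij}}(t).
\end{equation}
Put $F_W(u)=\E_\pi\prod_i(1+uW_{i\pi(i)})$, so that $Q_W(t)=(1-t)^aF_W(t/(1-t))$. A given set of $l$ entries in distinct rows and columns is selected by $\pi$ with probability $1/\{b(b-1)\cdots(b-l+1)\}$. Hence, for $V$ of size $(a-1)\times(b-1)$,
\begin{equation}\label{eq:coef}
 F_V(u)=\sum_lc_lu^l\quad\Longrightarrow\quad F_{V^\circ}(u)=\sum_l\Bigl(1-\frac lb\Bigr)c_lu^l .
\end{equation}
In terms of $Q$, this reads
\begin{equation}\label{eq:border}
 \frac{Q_{V^\circ}(t)}{1-t}=\Bigl(1-\frac{(a-1)t}{b}\Bigr)Q_V(t)-\frac{t(1-t)}{b}\,Q_V'(t).
\end{equation}

\begin{lemma}\label{lem:roots}
Let $W$ be a monotone $a\times b$ matrix with $a\le b$. There are numbers $x_1(W)\ge\cdots\ge x_a(W)\ge0$ such that
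\[
 F_W(u)=\prod_{l=1}^a(1+ux_l),\qquad Q_W(t)=\prod_{l=1}^a\{1+t(x_l-1)\}.
\]
If $W$ has a zero row, then $x_a=0$. If $a\ge2$, then $(1-1/b)\,x_1(W^{ij})\le x_1(W)$ for all $i,j$.
\end{lemma}

\begin{proof}
\citet{BHVW} prove that $\per(y+M_{ij})$ has only real zeros in $y$ whenever the real square matrix $M$ is nonincreasing down each column. Pad $W$ with zero rows to a $b\times b$ matrix $M$. Then $f_W(y)=\per(y+M_{ij})/b!=y^bF_W(1/y)$ is real-rooted with nonnegative coefficients. This gives the factorizations. A zero row makes the degree of $F_W$ less than $a$.

Next we show that setting a column to zero cannot increase $x_1$. Adding a real constant $c$ to that column of $M$ preserves column monotonicity. It changes $f_W$ to $f_W+cf$, where $f$ is monic of degree $b-1$. All these polynomials are real-rooted, so the zeros of $f$ interlace those of $f_W$ by the Hermite--Kakeya theorem \citep[Section~6.3]{RS}. Setting the column to zero gives the polynomial $yf(y)$, which proves the claim. Transposing $M$ gives the same conclusion for a row. A zeroed row or column can be moved to the end to restore monotonicity. Thus $x_1(V^\circ)\le x_1(W)$ for $V=W^{ij}$.

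It remains to show that $x_1(V^\circ)\ge(1-1/b)\xi$, where $\xi=x_1(V)$. We may assume $\xi>0$. The polynomial $g(y)=yf_V(y)$ has $b$ zeros in $[-\xi,0]$, one of them at $-\xi$. Equation \eqref{eq:coef} gives $f_{V^\circ}(y)=yg'(y)/b$, so we need a zero of $g'$ in $[-\xi,y_0]$, where $y_0=-(1-1/b)\xi$. If $g$ has two zeros there, counted with multiplicity, Rolle's theorem applies. Otherwise
\[
 g'(y_0)/g(y_0)\le b/\xi+(b-1)/y_0=0,
\]
whereas $g'/g\to+\infty$ as $y\downarrow-\xi$. Again $g'$ has a zero in the interval.
\end{proof}

\section{Comparison with the normal distribution}\label{app:normal}

The first lemma is an analogue, for real-rooted polynomials, of the binomial comparison of \citet{ZS}.

\begin{lemma}\label{lem:normal}
Let $Q(t)=\prod_{l=1}^k(1+ty_l)$, where $y_1\ge\cdots\ge y_k=-1$ and $S=\sum_ly_l>0$. Put $\zeta=\{2\max_{[0,1]}\log Q\}^{1/2}$. Then
\[
 \int_{-1/y_1}^0\frac{Q(t)}{1-t}\,dt\le\frac{\zeta\Pbar(\zeta)}{S\phi(\zeta)},\qquad
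 \int_0^1\frac{Q(t)}{1-t}\,dt\ge\frac{\zeta\Phi(\zeta)}{S\phi(\zeta)} .
\]
\end{lemma}

\begin{proof}
On $(-1/y_1,1)$, the function $\log Q$ is strictly concave, tends to $-\infty$ at both ends, and has its maximum at some $\hat t>0$. Put
\[
 \ell_t=\log\frac{Q(\hat t)}{Q(t)},\qquad \omega(t)=\operatorname{sign}(t-\hat t)\sqrt{2\ell_t},\qquad \mathcal J(t)=\frac1{(1-t)\,\omega'(t)} .
\]
Then $\omega$ is a smooth increasing bijection onto $\mathbb R$ with $\omega(0)=-\zeta$, and
\begin{equation}\label{eq:change}
 \frac{Q(t)}{1-t}\,dt=\frac{\phi(\omega)}{\phi(\zeta)}\,\mathcal J\,d\omega,\qquad \mathcal J(0)=\frac\zeta S .
\end{equation}
It suffices to show that $\mathcal J$ is nondecreasing.

Put $\eta_l=(1-t)y_l/(1+ty_l)\ge-1$, $S_t=\sum_l\eta_l$, and $D_t=\sum_l\eta_l^2$. Differentiation gives $(1-t)\ell_t'=-S_t$ and $(1-t)S_t'=-(S_t+D_t)$. For $t\ne\hat t$ we have $\mathcal J^{-2}=S_t^2/(2\ell_t)$, whose derivative has the sign of
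\begin{equation}\label{eq:sign}
 S_t\{S_t^2-2\ell_t(S_t+D_t)\}.
\end{equation}
Since $Q(t+a(1-t))=Q(t)\prod_l(1+a\eta_l)$, we also have $\ell_t=\max_a\sum_l\log(1+a\eta_l)$, over those $a$ that keep all factors positive. We use the elementary bound $x-\log(1+x)\le x^2/\{2(1-a)\}$ for $0\le a<1$ and $x\ge-a$.

If $S_t>0$, take $a=S_t/(S_t+D_t)$. Then
\[
 \ell_t\ge aS_t-\frac{a^2D_t}{2(1-a)}=\frac{S_t^2}{2(S_t+D_t)},
\]
so \eqref{eq:sign} is nonpositive. If $S_t<0$ and $S_t+D_t\le0$, it is clearly nonpositive. In the remaining case put $a=-S_t/D_t\in(0,1)$ and $w_l=1+a\eta_l>0$, so that $\sum_lw_l\eta_l=0$. At the maximizer $a^*$, sum the inequalities $\log\{w_l(1+a^*\eta_l)\}\le w_l(1+a^*\eta_l)-1$. This gives
\[
 \ell_t\le\sum_l(w_l-1-\log w_l)\le\frac{a^2D_t}{2(1-a)}=\frac{S_t^2}{2(S_t+D_t)},
\]
and \eqref{eq:sign} is again nonpositive.
\end{proof}

The next lemma supplies the margin that pays for the $1/S$ terms in \eqref{eq:B}.

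\begin{lemma}\label{lem:gain}
Let $V$ be a monotone $(k-1)\times(m-1)$ matrix with $S=S(V^\circ)>0$, and define $\zeta$ from $Q=Q_{V^\circ}$ as in Lemma~\ref{lem:normal}. Then
\[
 A(V)\ge\frac{\zeta\{\Phi(\zeta)+\gamma\}}{S\phi(\zeta)},\qquad \gamma=\min\Bigl\{\zeta\sqrt{\frac2{3m}},\frac12\Bigr\}.
\]
\end{lemma}

\begin{proof}
Use the notation of the preceding proof, with $y_l=x_l(V^\circ)-1$. Put
\[
 w_l=\frac1{1+\hat ty_l},\quad d_l=1-w_l,\quad \beta=1-\hat t,\quad \kappa_l=1-\beta w_l,\quad D=\sum_ld_l^2,\quad M=\frac1D\sum_l\frac{d_l^2}{w_l}.
\]
Here $0\le\kappa_l<1$. Stationarity at $\hat t$ gives $\sum_ld_l=0$. Consequently $\kappa:=\sum_l\kappa_l=k\hat t$, $\sum_ld_l\kappa_l=\beta D$, and $\hat tS=DM$. Also $\mathcal J(\hat t)=\hat t/(\beta\sqrt D)$.

For $w>0$ we have $2(w-1-\log w)\le(w-1)^2w^{-2/3}$. Indeed, with $w=v^3$, the right side minus the left side vanishes at $v=1$ and has derivative $2v^{-3}(v-1)^3(2v^3+3v^2+3v+1)$. Summing over $l$ and applying Jensen's inequality gives $\zeta^2\le DM^{2/3}$. With $N=(M/\beta)^{2/3}$, it follows that
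\[
 \frac{\mathcal J(\hat t)}{\mathcal J(0)}=\frac{M\sqrt D}{\beta\zeta}\ge\beta^{-1/3}N,\qquad D\ge\frac{\zeta^2}{\beta^{2/3}N}.
\]
Put $\bar\kappa=\sum_ld_l^2\kappa_l/D$. Cauchy--Schwarz gives $\bar\kappa\ge\beta^2D/\kappa$, and Jensen's inequality gives $M/\beta\ge1/(1-\bar\kappa)$. Hence
\[
 N\ge1+\frac23\bar\kappa\ge1+\frac{2\beta^{4/3}\zeta^2}{3N\kappa}.
\]
By the arithmetic--geometric mean inequality, $N+N\kappa/m\ge1+2\gamma\beta^{2/3}$. Since $2\gamma\le1$ and $\beta\le1$,
\begin{equation}\label{eq:gain}
 \Bigl(1+\frac\kappa m\Bigr)\frac{\mathcal J(\hat t)}{\mathcal J(0)}\ge\beta^{-1/3}+2\gamma\beta^{1/3}\ge1+2\gamma .
\end{equation}

Equation \eqref{eq:coef} gives $F_V(u)\ge F_{V^\circ}(u)+uF_{V^\circ}'(u)/m$ for $u\ge0$. The ratio $uF_{V^\circ}'/F_{V^\circ}=\sum_lux_l/(1+ux_l)$ is nondecreasing and equals $\kappa$ at $u=\hat t/\beta$. Therefore $Q_V\ge Q/(1-t)$ on $[0,\hat t]$, and $Q_V\ge(1+\kappa/m)Q/(1-t)$ on $[\hat t,1)$. Now \eqref{eq:change}, \eqref{eq:gain}, and monotonicity of $\mathcal J$ give
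\[
 A(V)\ge\frac{\mathcal J(0)}{\phi(\zeta)}\Bigl\{\Phi(\zeta)-\frac12+\frac{1+2\gamma}2\Bigr\}.\qedhere
\]
\end{proof}

\section{Inequalities for the removal of a pair}\label{app:pairs}

\subsection{The integral to the right of zero}

\begin{lemma}\label{lem:swap}
Let $W$ be a monotone $k\times m$ matrix, and let $\chi_{ij}\in[0,\alpha]$ be nonincreasing in $i$ and $j$. Then
\[
 \frac1m\sum_{i,j}(W_{ij}-1)A(W^{ij})\chi_{ij}\ge-\alpha .
\]
\end{lemma}

\begin{proof}
Choose $b>\max(1,W_{11})$. Given a uniform injection $\pi$, draw independent Bernoulli variables $\xi_i$ with means $W_{i\pi(i)}/b$, and put $N=\sum_i\xi_i$. By conditional independence, the left side is the expectation of
\[
 \Gamma=\sum_i\chi_{i\pi(i)}(b\xi_i-1)\int_0^1\prod_{i'\ne i}\{1+t(b\xi_{i'}-1)\}\,dt .
\]
We show that $\E(\Gamma\mid N=s)\ge-\alpha$ for every possible $s$. If $s=k$, then $\Gamma\ge0$. If $s=0$, then $\Gamma\ge-\alpha k\int_0^1(1-t)^{k-1}dt=-\alpha$.

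Let $0<s<k$. For $g=0,1$, let $c_g$ be the conditional expectation, given $N=s$, of the average of $\chi_{i\pi(i)}$ over the indices with $\xi_i=g$. Then
\[
 s(k-s)(c_1-c_0)\Prob(N=s)=\sum_{i<i'}\E\bigl[(\xi_i-\xi_{i'})(\chi_{i\pi(i)}-\chi_{i'\pi(i')})\ind\{N=s\}\bigr].
\]
Fix $i<i'$. Condition on $\pi$ and $\xi$ in the other rows, and on the two columns $j<j'$ assigned to these rows. The term vanishes unless the other variables sum to $s-1$. In that case its conditional expectation is
\[
 \frac1{2b}\bigl\{(W_{ij}-W_{i'j'})(\chi_{ij}-\chi_{i'j'})+(W_{ij'}-W_{i'j})(\chi_{ij'}-\chi_{i'j})\bigr\}.
\]
Monotonicity gives $|W_{ij'}-W_{i'j}|\le W_{ij}-W_{i'j'}$, and likewise for $\chi$. The expression is therefore nonnegative, and $c_1\ge c_0$.

With $I_s=\int_0^1\{1+(b-1)t\}^s(1-t)^{k-1-s}dt$, we obtain
\[
 \E(\Gamma\mid N=s)=s(b-1)I_{s-1}c_1-(k-s)I_sc_0\ge c_0\{s(b-1)I_{s-1}-(k-s)I_s\}=-c_0\ge-\alpha .
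\]
The braces contain the integral of the derivative of $\{1+(b-1)t\}^s(1-t)^{k-s}$, which is $-1$.
\end{proof}

\subsection{The integral to the left of zero}

Let $m\ge27$ and $\varepsilon=e/m$. For $W\in\mathcal S$, put $y_l=x_l(W)-1$ and $\psi_W(s)=Q_W(-s)=\prod_l(1-sy_l)$. This function is log-concave on $[0,1/y_1)$ and has derivative $-S(W)<0$ at zero. It therefore decreases strictly from one to zero on $[0,1/y_1]$. Let $s_W$ be the point of this interval where it equals $\varepsilon$. Then $s_W$ is continuous in $W$, and $G_W(s)=\psi_W(s)\ind\{s<s_W\}$.

\begin{lemma}\label{lem:G}
If $W\le W'$ and both belong to $\mathcal S$, then $G_W(s)\ge G_{W'}(s)$ for all $s\ge0$.
\end{lemma}

\begin{proof}
First take any $W\in\mathcal S$ and $s<s_W$, and put $u=s/(1+s)$. Since $sy_1<1$ and $S(W)\ge1$,
\[
 \varepsilon<\psi_W(s)\le(1-sy_1)e^{-s\{S(W)-y_1\}}\le(1-ux_1)(1+s)e^{1-s}\le e(1-ux_1).
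\]
Hence $ux_1(W)\le1-1/m$. Lemma~\ref{lem:roots} gives $ux_1(W^{ij})\le1$, so $Q_{W^{ij}}(-s)\ge0$. By \eqref{eq:deriv}, every partial derivative $\partial\psi_W(s)/\partial W_{ij}$ is nonpositive.

Now let $s<s_{W'}$, since otherwise there is nothing to prove. Move along the segment from $W'$ down to $W$, which lies in $\mathcal S$. As long as $s$ stays below the cutoff of the current matrix, $\psi(s)$ is nondecreasing and remains at least $\psi_{W'}(s)>\varepsilon$. By continuity, the cutoff can therefore never reach $s$. Thus $s<s_W$ and $\psi_W(s)\ge\psi_{W'}(s)$.
\end{proof}

\begin{lemma}\label{lem:left}
Let $H$ be a monotone $k\times m$ matrix with $(H^{11})^\circ\in\mathcal S$. In both cases of \eqref{eq:B},
\[
 \frac1m\sum_{i,j}(H_{ij}-1)B(H^{ij})\ge1 .
\]
\end{lemma}

\begin{proof}
Put $E_{ij}=(H^{ij})^\circ$ and $S=S(H)$. The matrices $E_{ij}$ are nondecreasing in $i$ and $j$ and satisfy $E_{11}\le E_{ij}\le H$. They and $H$ all belong to $\mathcal S$. The first row of $H$ has mean at least $\bar H>1$, so $S\ge S(E_{11})+1\ge2$.

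For any array $g_{ij}$ that is nonincreasing in both indices, Chebyshev's sum inequality applied in each index gives
\begin{equation}\label{eq:harris}
 \frac1m\sum_{i,j}(H_{ij}-1)g_{ij}\ge\frac S{km}\sum_{i,j}g_{ij}.
\end{equation}
For $g_{ij}=1/S(E_{ij})$ the right side is at least one. This proves the lemma for $m\le26$. For $m\ge27$, it shows that the second term of $B$ contributes at least $2e/m$.

It remains to show that the integral term contributes at least $1-2e/m$. By Lemma~\ref{lem:G} and \eqref{eq:harris}, the range $s\ge s_H$ contributes a nonnegative amount. For $s<s_H$, Lemma~\ref{lem:G} gives $G_{E_{ij}}(s)\ge G_H(s)>0$, so $G_{E_{ij}}(s)=Q_{E_{ij}}(-s)$. Put $f=-\psi_H'\ge0$. By \eqref{eq:deriv}, \eqref{eq:border}, and integration by parts, this range contributes
\begin{align*}
 \int_0^{s_H}\Bigl[\Bigl(1+\frac{(k-1)s}m\Bigr)f-\frac{s(1+s)}mf'\Bigr]ds
 &=\int_0^{s_H}\Bigl(1+\frac{1+(k+1)s}m\Bigr)f\,ds-\frac{s_H(1+s_H)f(s_H)}m\\
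 &\ge1-\frac em-\frac{s_H(1+s_H)f(s_H)}m .
\end{align*}

We finish by showing that $s(1+s)f(s)\le e$ for $0\le s<1/y_1$, where $y_l=x_l(H)-1$. Put $a_l=sy_l<1$ and $g(a)=(1-a)e^a\in[0,1]$. Then
\[
 sf(s)=\psi_H(s)\Bigl(sS+\sum_l\frac{a_l^2}{1-a_l}\Bigr)\le e^{-sS}\Bigl(sS+\sum_la_l^2e^{a_l}\prod_{l'\ne l}g(a_{l'})\Bigr).
\]
For $a\le1$ we have $a^2e^a\le e\{1-g(a)\}$. Indeed, the right side minus the left side vanishes at $0$ and $1$ and has derivative $ae^a(e-2-a)$. Also $\sum_l\{1-g(a_l)\}\prod_{l'\ne l}g(a_{l'})\le1$, because this is the probability that exactly one of $k$ independent events occurs. With $x=sS\ge2s$, we conclude that
\[
 s(1+s)f(s)\le(1+x/2)(x+e)e^{-x}\le e\cdot e^{x/2+x/e-x}\le e.\qedhere
\]
\end{proof}

\end{document}
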